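\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Fto}{\stackrel{\mathcal{F}}{\longrightarrow}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\mass}{\mathbf{M}}
\newcommand{\nmass}{\mathbf{N}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\rstr}{\,\llcorner\,}
\newcommand{\pt}[1]{[\![#1]\!]}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\set}{\operatorname{set}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\vol}{\operatorname{Vol}}

\begin{document}

\title[Intrinsic flat limits of covering spaces]{A Sharp Criterion for the Intrinsic Flat Convergence of Covering Spaces}
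\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider arbitrary covering spaces of oriented Riemannian manifolds which converge in the pointed intrinsic flat sense to a nonzero limit. We prove that the covering spaces are precompact if and only if, for each radius, the number of lifts of the base point within that radius is bounded. No bound on volume or diameter is assumed, and the coverings may be infinite or irregular. The limits are branched coverings with multiplicities, which we call weighted covers. Limits of $\delta$-covers are regular coverings. Conversely, in dimension at least two, every finite weighted cover of a bounded integral current space without boundary is a limit of Riemannian coverings.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to study the topology of a converging sequence of Riemannian manifolds is to ask whether their covering spaces converge as well. For Gromov--Hausdorff convergence much is known. Fukaya and Yamaguchi studied the convergence of covering spaces together with their deck groups \cite{FY}. Sormani and Wei introduced the $\delta$-cover $\tilde M^\delta$, in which the loops lying in balls of radius $\delta$ stay closed. They showed that the $\delta$-covers of a converging sequence of compact length spaces subconverge to a covering space of the limit \cite{SWei1,SWei2}.

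The intrinsic flat convergence of Sormani and Wenger \cite{SW} allows regions to disappear, and the loops which define a covering may disappear with them. Building on Sormani's Arzel\`a--Ascoli theorem \cite{So}, Sinaei and Sormani proved the following \cite[Theorem 1.1]{SS}. Suppose that $M_j\Fto M_\infty$, where $M_\infty$ is connected and nonzero, that
\begin{equation}\label{bounds}
\vol(M_j)\le V_0,\qquad \diam(M_j)\le D_0,
\end{equation}
and that the $\tilde M_j^\delta$ have a fixed finite order $N$. Then a subsequence of the $\tilde M^\delta_j$ converges to a disjoint union of $N_1$ isometric covering spaces of $M_\infty$ of order $N_2$, with $N_1N_2=N$. They also found $\delta$-covers of infinite order with no converging subsequence. To our knowledge this has remained the strongest result on the question.

Here we replace these hypotheses by one condition which is both necessary and sufficient. Let $M_j$ be complete connected oriented Riemannian $m$-manifolds, and let $\pi_j:(\tilde M_j,\tilde p_j)\to(M_j,p_j)$ be any connected Riemannian coverings, for instance the universal ones. Put
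\[
n_j(R)=\#\big(\pi_j^{-1}(p_j)\cap\bar B(\tilde p_j,R)\big).
\]

\begin{thm}\label{main}
Suppose that $(M_j,p_j)$ converges in the pointed intrinsic flat sense to $M_\infty\ne\mathbf 0$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] Every subsequence of $(\tilde M_j,\tilde p_j)$ has a further subsequence which converges in the pointed intrinsic flat sense.
\item[(b)] $\sup_j n_j(R)<\infty$ for every $R>0$.
\end{enumerate}
Condition (b) implies (a) also when $M_\infty=\mathbf 0$.
\end{thm}

The limit need not be a covering in the usual sense, since sheets may come together. It is always a \emph{weighted cover} [Definition~\ref{weighted}]. This is a $1$-Lipschitz surjection $\pi:Y\to X$, with positive integer weights on the points of $Y$, which retains two consequences of path lifting. First, the fibers over $x$ and $x'$, counted with weights, can be matched so that no point moves more than $d(x,x')$. Second, the fibers through $y$ and $y'$ can be matched so that $y$ goes to $y'$ and no point moves more than $d(y,y')$. A current $T$ on $X$ then has a natural lift $\pi^\#T$ to $Y$.

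\begin{thm}\label{structure}
Suppose that $(M_j,p_j)$ converges to $M_\infty$, with current $T_\infty$, and that (b) holds. After passing to a subsequence, $(\tilde M_j,\tilde p_j)$ converges to a space $\tilde M_\infty$ with the following properties.
\begin{enumerate}
\item[(i)] The $\pi_j$ converge to a weighted cover $\pi_\infty$. The space $\tilde M_\infty$ is $\pi_\infty^{-1}(M_\infty)$, and its current is $\pi_\infty^\#T_\infty$.
\item[(ii)] If the $\pi_j$ are regular, their deck groups converge to a countable group $G$ which acts properly on $\tilde M_\infty$ by current preserving isometries. The quotient is $M_\infty$, and the weight of a point is the order of its stabilizer.
\item[(iii)] If $\tilde M_j=\tilde M_j^\delta$, then $G$ acts freely and $\pi_\infty$ evenly covers every open ball of radius $\delta$. If moreover $M_\infty$ is connected, and either $G$ is finite or $M_\infty$ is locally connected, then the components of $\tilde M_\infty$ are mutually isometric covering spaces of $M_\infty$. When $M_\infty$ is connected and locally path connected, each of them is covered by $\tilde M^\delta_\infty$.
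\end{enumerate}
\end{thm}

There is an equally sharp statement for unpointed convergence. Together with (iii) it contains the theorem of Sinaei and Sormani.

\begin{thm}\label{compact}
Suppose that the $M_j$ are compact, that $M_j\Fto M_\infty\neq\mathbf 0$, and that $p_j$ converges to a point of $M_\infty$. Then every subsequence of $\tilde M_j$ has a further subsequence converging in the intrinsic flat sense if and only if the orders of the $\pi_j$ and the diameters of the fibers $\pi_j^{-1}(p_j)$ are bounded. When $\diam(M_j)\le D_0$, this holds if and only if the orders are bounded.

In these cases Theorem~\ref{structure} holds with unpointed convergence. Along the subsequence, $\pi_\infty$ has the same order as $\pi_j$, and in (ii) the group $G$ is isomorphic to the deck group of $\pi_j$.
\end{thm}

Our last theorem shows that the description of the limits cannot be improved: for closed manifolds of bounded diameter, the limits of finite coverings are exactly the finite weighted covers.

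\begin{thm}\label{realize}
Let $m\ge2$, let $T\ne0$ be an integral $m$-current with bounded support $X$ and $\partial T=0$, and let $\pi:Y\to X$ be a weighted cover of finite order $N$. Then there are $N$-sheeted Riemannian coverings $\pi_j:\tilde M_j\to M_j$ of closed connected oriented $m$-manifolds of bounded diameter such that
\[
M_j\Fto(\set T,d,T),\qquad \tilde M_j\Fto(\set \pi^\#T,d,\pi^\#T),\qquad \pi_j\to\pi .
\]
One may also arrange that $\vol(M_j)\to\infty$.
\end{thm}

Under (\ref{bounds}), the existence of a converging subsequence follows from the compactness theorems of Wenger and of Lang and Wenger \cite{We3,LW}. Without a volume bound these do not apply. We instead lift the chains which witness the convergence of the $M_j$, although they leave the manifolds on which the coverings are defined. To do so we view a covering as a multiple valued Lipschitz map, extend it, and push the chains forward.

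The extension is possible by a recent theorem of Kovalev \cite{Ko}. Multiple valued push-forwards of Euclidean currents are due to Almgren \cite{Al}, De Lellis and Spadaro \cite{DS}, and Stuvard \cite{St}, and we adapt them to metric currents. Pankka and Soultanis constructed a related pull-back for maps of bounded length distortion \cite{PS}. The idea that too many lifts prevent convergence appears in examples in \cite{So,SS}, where the lifted balls are isometric to a fixed ball. The use of thin tunnels to prescribe distances in Theorem~\ref{realize} follows Basilio, Kazaras and Sormani \cite{BKS}.

Section~2 reviews the background, and Section~3 develops the lifting of currents. In Section~4 we prove Theorems~\ref{main}--\ref{compact}. Section~5 contains examples and the proof of Theorem~\ref{realize}. We end with some open questions.

\section{Background}

Throughout, $m\ge1$ and $E=\ell^\infty$, with norm $|\cdot|$. Every separable metric space embeds isometrically in $E$. We use the metric currents of Ambrosio and Kirchheim \cite{AK} and their local version due to Lang and Wenger \cite{LW}. All currents have separable support.

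\subsection{Intrinsic Flat Convergence}

We write $\|T\|$ for the mass measure of $T$, $\mass(T)$ for its mass, and $\nmass(T)=\mass(T)+\mass(\partial T)$. The set of points of positive lower $m$-density of $\|T\|$ is $\set T$. The flat norm of $T\in\I_m(Z)$ is
\[
\F(T)=\inf\{\mass(U)+\mass(V):\ T=U+\partial V,\ U\in\I_m(Z),\ V\in\I_{m+1}(Z)\}.
\]
The intrinsic flat distance $d_\F$ between integral current spaces is the infimum of $\F(T_1-T_2)$ over isometric embeddings into a common complete space. We suppress such embeddings from the notation.

\begin{thm}[{\cite[Theorem 4.2]{SW}}]\label{embed}
If $M_j\Fto M_\infty$, then all these spaces embed isometrically into one complete separable space in which $\F(T_j-T_\infty)\to0$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{We2}}]\label{wenger}
If integral currents $T_j$ in a Banach space converge weakly to an integral current $T$ and $\sup_j\nmass(T_j)<\infty$, then $\F(T_j-T)\to0$.
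\end{thm}

We also use the homotopy formula for the product $[0,1]\times S$ \cite{AK,We1}. For $S\in\I_m$ and $1$-Lipschitz maps $f,f'$ into a Banach space, the linear homotopy gives
\begin{equation}\label{homotopy}
\F(f_\#S-f'_\#S)\le C_m\sup|f-f'|\ \nmass(S).
\end{equation}

\subsection{Pointed Intrinsic Flat Convergence}

We consider triples $(X,p,T)$, where $X$ is complete and separable, $p\in X$, and $T$ is a locally integral $m$-current on $X$. The associated space is $M=(\set T,d,T)$.

\begin{defn}[\cite{LW,Ta}]
The $(X_j,p_j,T_j)$ converge to $(X_\infty,p_\infty,T_\infty)$ in the pointed intrinsic flat sense if they embed isometrically into a complete space $Z$ so that $p_j\to p_\infty$, and so that for every bounded closed $B\subset Z$ there are locally integral currents $V_j$ with
\[
\big(\|T_j-T_\infty-\partial V_j\|+\|V_j\|\big)(B)\to0 .
\]
\end{defn}

We may take $Z$ separable, and we always take $X_\infty=\spt T_\infty\cup\{p_\infty\}$. Since $T_j\to T_\infty$ weakly, every point of $X_\infty$ is a limit of points of $X_j$. Maps $f_j$ between converging spaces converge to $f$ if $f_j(x_j)\to f(x)$ whenever $x_j\to x$.

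In \cite{SS} pointed convergence is defined by the convergence of almost every ball. The next lemma, a version of \cite[Lemma 4.1]{So}, and the form in which we prove necessity show that either definition may be used in Theorem~\ref{main}(a).

\begin{lem}\label{balls}
If $(X_j,p_j,T_j)$ converges as above, then along a subsequence, for almost every $r$, the currents $T_j\rstr\bar B(p_j,r)$ are integral and converge to $T_\infty\rstr\bar B(p_\infty,r)$ in the flat norm.
\end{lem}

\begin{proof}
Along a subsequence, $T_j-T_\infty=U_j+\partial V_j$ with $(\|U_j\|+\|V_j\|)(\bar B(p_j,j))\le2^{-j}$. Let $B_j=\bar B(p_j,r)$. By the slicing theorem, for almost every $r$ all the restrictions to $B_j$ are integral and the slices $\Sigma_j=\partial(V_j\rstr B_j)-(\partial V_j)\rstr B_j$ have summable masses. Hence
\[
(T_j-T_\infty)\rstr B_j=U_j\rstr B_j-\Sigma_j+\partial(V_j\rstr B_j)
\]
tends to $0$ in the flat norm. For all but countably many $r$, we also have $T_\infty\rstr B_j\to T_\infty\rstr\bar B(p_\infty,r)$ in mass.
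\end{proof}

\subsection{$\delta$-Covers}

The $\delta$-cover of a connected, locally path connected metric space is the regular covering associated with the normal subgroup of $\pi_1$ generated by loops in open balls of radius $\delta$ \cite{SWei1}. A loop of length less than $2\delta$ lies in such a ball. So for a complete Riemannian manifold $M$, every deck transformation $g\ne e$ of $\tilde M^\delta$ satisfies
\begin{equation}\label{displace}
d(gy,y)\ge2\delta\qquad\text{for all }y\in\tilde M^\delta .
\end{equation}

\section{Lifting Currents}

\subsection{Multiple Valued Maps}

Let $Y$ be a complete metric space and let $\pt y$ be the Dirac mass at $y$. Let $\Q(Y)$ be the set of countable sums $\sum_i\pt{y_i}$ which are finite on bounded sets, and let $\Q_N(Y)$ consist of the sums with $N$ terms. A \emph{matching} of $\nu$ and $\nu'$ is a pair of enumerations $\nu=\sum_{i\in I}\pt{y_i}$, $\nu'=\sum_{i\in I}\pt{y'_i}$. Its size is $\sup_id(y_i,y'_i)$. Let $\G(\nu,\nu')\in[0,\infty]$ be the infimum of these sizes.

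We say that $\nu_j\to\nu$ \emph{locally} if $\int\phi\,d\nu_j\to\int\phi\,d\nu$ for all Lipschitz $\phi$ with bounded support. Equivalently, the restrictions converge with respect to $\G$ on every ball whose bounding sphere carries no atom of $\nu$.

\begin{lem}\label{lsc}
The distance $\G$ is complete and is lower semicontinuous under local convergence. When finite, it is attained by a matching.
\end{lem}

\begin{proof}
Let $\nu_j\to\nu$ and $\nu'_j\to\nu'$ locally, and take matchings of $\nu_j$ and $\nu_j'$ with sizes tending to $s<\infty$. On larger and larger balls, label the atoms of $\nu_j$ and $\nu_j'$ by the nearby atoms of $\nu$ and $\nu'$. Each label has only finitely many possible partners. So along a diagonal subsequence the partner of every label, on either side, is eventually constant. This gives a matching of $\nu$ and $\nu'$ of size at most $s$. It proves semicontinuity and, for constant sequences, attainment. For completeness, compose optimal matchings along a rapidly Cauchy sequence and follow each atom to its limit.
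\end{proof}

\begin{lem}\label{sheets}
Let $X$ be complete and separable, and let $F:X\to\Q(Y)$ be $L$-Lipschitz, $L>0$. There are countably many $L$-Lipschitz maps $f_l:A_l\to Y$ on bounded Borel sets $A_l\subset X$, any two with equal or disjoint graphs, such that
\begin{equation}\label{sheeteq}
F(x)=\sum_{l:\,x\in A_l}\pt{f_l(x)}\qquad\text{for all }x\in X .
\end{equation}
\end{lem}

\begin{proof}
The graph $\Gamma=\{(x,y):y\in\spt F(x)\}$ is closed and separable. The functions $w_k(x,y)=F(x)(B(y,1/k))$ are lower semicontinuous, and $w(x,y)=F(x)(\{y\})$ equals $w_k(x,y)$ for large $k$. So we may partition $\Gamma$ into countably many Borel pieces with the following property: on each piece, for some $k$, the function $w=w_k$ is constant and any two points satisfy $Ld(x,x')+d(y,y')<1/k$.

For two such points, an optimal matching gives an atom $y''$ of $F(x')$ with $d(y,y'')\le Ld(x,x')$. Then $d(y',y'')<1/k$, so $y''=y'$. Thus each piece is the graph of an $L$-Lipschitz map. Its domain is Borel, because it is the preimage of the piece under the graph map of the continuous extension. List each of these maps $w$ times.
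\end{proof}

Any countable family of uniformly Lipschitz maps on Borel sets which satisfies (\ref{sheeteq}) will be called a family of \emph{sheets} of $F$. If $F$ takes values in $\Q_N(Y)$ and $S$ is a $k$-current of finite mass, we define
\begin{equation}\label{push}
F_\#S=\sum_lf_{l\#}(S\rstr A_l),\qquad\text{so that}\qquad\mass(F_\#S)\le NL^k\mass(S).
\end{equation}

This does not depend on the sheets. Indeed, given two families $f_l$ and $f'_i$, number the sheets of each family through a given point of $\Gamma$ in the order of their indices. Let $C_{li}$ be the Borel set where $f_l=f'_i$ and the two receive the same number. The $C_{li}$ partition the domains of both families, so both sums equal $\sum_{l,i}f_{l\#}(S\rstr C_{li})$.

It follows that $F_\#S$ is additive in $F$ and in $S$, that $F_\#(S\rstr A)$ depends only on $F|_A$, and that $(F\circ\gamma)_\#=F_\#\gamma_\#$ for a Lipschitz map $\gamma$. Integer rectifiability is preserved.

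\subsection{Push-forward and Boundary}

The following is the metric version of \cite[Theorem 2.1]{DS}.

\begin{prop}\label{boundary}
If $F:X\to\Q_N(Y)$ is $L$-Lipschitz and $S$ is a normal current, then $\partial F_\#S=F_\#\partial S$. In particular, for $L\ge1$ and $S\in\I_m(X)$,
\begin{equation}\label{flatpush}
\F(F_\#S)\le NL^{m+1}\F(S).
\end{equation}
\end{prop}

\begin{proof}
We may assume that $Y=E$. We use induction on $N$, the case $N=1$ being standard. Write $F(x)=\sum\pt{y_i}$. Let $b(x)$ be the mean of the $y_i$ and $\Delta(x)$ the diameter of the set they form. These are $L$-Lipschitz and $2L$-Lipschitz respectively. Let $\lambda$ equal $0$ on $[0,\epsilon]$, equal $1$ on $[2\epsilon,\infty)$, and be linear in between. Put
\[
F_\epsilon(x)=\sum_i\pt{\,b(x)+\lambda(\Delta(x))(y_i-b(x))\,}.
\]
Since $|y_i-b|\le\Delta$, this map is $5L$-Lipschitz. It equals $F$ outside $\{0<\Delta<2\epsilon\}$. By (\ref{push}), $F_{\epsilon\#}S\to F_\#S$ and $F_{\epsilon\#}\partial S\to F_\#\partial S$ in mass as $\epsilon\to0$. So it suffices to treat $F_\epsilon$.

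Let $\rho=\epsilon/(10NL)$. We claim that \emph{on each ball $\bar B(x,\rho)$, the map $F_\epsilon$ is a sum of two Lipschitz maps with fewer than $N$ values.} If $\Delta(x)\le\epsilon/2$, then $F_\epsilon=N\pt b$ on the ball. Otherwise $\spt F(x)$ splits into two nonempty parts more than $\epsilon/(2N)=5L\rho$ apart. Throughout the ball the atoms stay within $L\rho$ of these parts, and optimal matchings move atoms by at most $2L\rho$, so they respect the splitting. Thus $F$ splits, and so does $F_\epsilon$. By induction, the formula holds for $F_\epsilon$ and normal currents supported in one such ball.

Take a dense sequence $x_i$ in $X$, and put $\chi_0=0$ and
\[
\chi_l=\max_{i\le l}\min\big\{1,(2-2d(\cdot,x_i)/\rho)_+\big\}.
\]
Then $\chi_l-\chi_{l-1}$ is supported in $\bar B(x_l,\rho)$, so the formula holds for $S\rstr\chi_l$. The $\chi_l$ are $2/\rho$-Lipschitz and equal $1$ on open sets which increase to $X$. Since $\partial(S\rstr\chi_l)=(\partial S)\rstr\chi_l-S\rstr d\chi_l$, we have $\nmass(S-S\rstr\chi_l)\to0$. The formula for $S$ follows from (\ref{push}).
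\end{proof}

\subsection{Extension and Continuity}

\begin{thm}[Kovalev {\cite[Theorem 1.1]{Ko}}]\label{extend}
An $L$-Lipschitz map from a subset $A$ of any metric space $Z$ to $\Q_N(E)$ extends to a $C_NL$-Lipschitz map on $Z$.
\end{thm}

Kovalev obtains $C_N=3N-2$. So that our main theorems do not rest on a recent preprint, we include a different short proof, which gives $C_N=800N$.

\begin{proof}
Call the map $F$. We may assume that $L=1$ and that $A$ is closed and nonempty. For $z\notin A$ let $r=d(z,A)$, and say that $a\in A$ is \emph{near} $z$ if $d(z,a)\le2r$. Consider the increasing family of open sets
\[
U_z(t)=\bigcup_{a\in A}\ \bigcup_{y\in\spt F(a)}B\big(y,\,t-2d(z,a)\big)\subset E .
\]
Let $t\ge12r$, let $a_0$ be near $z$, and put $s_0=d(z,a_0)\le t/6$. A nonempty ball in this union has $s=d(z,a)<t/2$. In an optimal matching of $F(a)$ with $F(a_0)$, its center $y$ has a partner $y_0$ with
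\[
|y-y_0|\le s+s_0<(t-2s)+(t-2s_0).
\]
So $y$ and $y_0$ lie in the same component of $U_z(t)$, and the ball lies in $B(y_0,2t)$. In particular every component has diameter at most $4Nt$.

Let $c_z(t,y)\in E$ be the coordinatewise supremum of the component containing $y$. It is nondecreasing in $t$, and $y\le c_z(t,y)\le y+4Nt$ in each coordinate. Writing $F(a_0)=\sum\pt{y_i}$, define
\[
F(z)=\sum_i\pt{\bar y_i},\qquad\bar y_i=\int_1^2c_z(12rs,y_i)\,ds,
\]
with the integral taken coordinatewise. By the previous paragraph this does not depend on the near point $a_0$, and $\G(F(z),F(a_0))\le96Nr$.

Now let $\epsilon=d(z,z')$ and $r'=d(z',A)\le r$. If $\epsilon\ge r/4$, then
\[
\G(F(z),F(z'))\le(192N+4)r+\epsilon\le800N\epsilon .
\]
Otherwise $r'>3\epsilon$, and any $a\in A$ with $d(z',a)\le r'+\epsilon$ is near both points. For $y\in\spt F(a)$ put $\alpha(s)=c_z(12rs,y)$, $\beta(s)=c_{z'}(12r's,y)$ and $\lambda=3\epsilon/r'<1$. We have $U_z(t)\subset U_{z'}(t+2\epsilon)$ and vice versa. Hence $\alpha(s)\le\beta(s+\lambda)$ and $\beta(s)\le\alpha(s+\lambda)$ for $s\in[1,2]$. In each coordinate both functions are nondecreasing, with oscillation at most $144Nr$ on $[1,3]$. So their integrals over $[1,2]$ differ by at most $144Nr\lambda\le576N\epsilon$.
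\end{proof}

The next proposition takes the place of a compactness theorem. It requires no bound on the masses of the $S_j$.

\begin{prop}\label{continuity}
For $j\le\infty$, let $X_j$ be closed subsets of a complete separable space $Z$, let $S_j\in\I_m(X_j)$, and let $F_j:X_j\to\Q_N(E)$ be $L$-Lipschitz, $L\ge1$. Suppose that $\F(S_j-S_\infty)\to0$ in $Z$, and that each $x\in X_\infty$ is a limit of points $x_j\in X_j$ with $F_j(x_j)\to F_\infty(x)$. Then
\[
\F(F_{j\#}S_j-F_{\infty\#}S_\infty)\to0\quad\text{in }E .
\]
\end{prop}

\begin{proof}
Place $Z$ in $E\times\{0\}\subset E\times\mathbb R$, with the sum norm. For $x\in X_\infty$ put
\[
t_j(x)=\inf_{x'\in X_j}\big(Ld(x,x')+\G(F_\infty(x),F_j(x'))\big),\qquad\gamma_j(x)=(x,t_j(x)).
\]
The $t_j$ are $2L$-Lipschitz and tend to $0$ pointwise. So $\gamma_{j\#}S_\infty\to S_\infty$ weakly, with $\nmass(\gamma_{j\#}S_\infty)$ bounded. By Theorem~\ref{wenger}, $\F(S_j-\gamma_{j\#}S_\infty)\to0$.

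For $x\in X_\infty$ and $x''\in X_j$, the triangle inequality gives
\[
\G(F_\infty(x),F_j(x''))\le t_j(x)+Ld(x,x'').
\]
Hence the map $H_j$ given by $H_j=F_j$ on $X_j$ and $H_j\circ\gamma_j=F_\infty$ is well defined and $L$-Lipschitz on $X_j\cup\gamma_j(X_\infty)$. Extend it to $E\times\mathbb R$ by Theorem~\ref{extend}. Then
\[
F_{j\#}S_j-F_{\infty\#}S_\infty=H_{j\#}(S_j-\gamma_{j\#}S_\infty),
\]
and (\ref{flatpush}) completes the proof.
\end{proof}

\subsection{Weighted Covers}

\begin{defn}\label{weighted}
A weighted cover is a $1$-Lipschitz surjection $\pi:Y\to X$ of complete separable spaces, with a function $w:Y\to\{1,2,\dots\}$, such that the measures $\mu_x=\sum_{\pi(y)=x}w(y)\pt y$ belong to $\Q(Y)$ and satisfy
\begin{align}
\G(\mu_x,\mu_{x'})&\le d(x,x'),\label{W1}\\
\G\big(\mu_{\pi(y)}-\pt y,\ \mu_{\pi(y')}-\pt{y'}\big)&\le d(y,y').\label{W2}
\end{align}
Its order is $\mu_x(Y)$. It is regular with group $G$ if $G$ acts on $Y$ by isometries and $\mu_{\pi(y)}=\sum_{g\in G}\pt{gy}$ for all $y$.
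\end{defn}

A covering of complete connected Riemannian manifolds is a weighted cover with $w=1$. For (\ref{W1}), lift a minimizing geodesic from every point of the fiber. For (\ref{W2}), do the same with the projection of a minimizing geodesic from $y$ to $y'$.

Fix $\tilde p\in\pi^{-1}(p)$ and put $n(R)=\mu_p(\bar B(\tilde p,R))$. If the fiber over $x$ meets $\bar B(\tilde p,R)$, then $d(x,p)\le R$. So (\ref{W1}) gives
\begin{equation}\label{count}
\mu_x(\bar B(\tilde p,R))\le n(2R)\qquad\text{for all }x\in X .
\end{equation}

Let $s_l:A_l\to Y$ be the sheets of $\mu$ from Lemma~\ref{sheets}. They are $1$-Lipschitz sections of $\pi$, hence isometric embeddings, and their images are equal or disjoint. For a locally integral current $T$ on $X$ we define
\[
\pi^\#T=\sum_ls_{l\#}(T\rstr A_l).
\]
The mass measures of the terms add up, so
\begin{equation}\label{massformula}
\|\pi^\#T\|=\int_X\mu_x\,d\|T\|(x).
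\end{equation}
By (\ref{count}) this is finite on bounded sets. As before, the sum does not depend on the sheets. For a Riemannian covering, $\pi^\#[M]=[\tilde M]$. If $u$ is Lipschitz with bounded support on $Y$, and $\tau=(\tau_1,\dots,\tau_m)$ is Lipschitz on $X$, the definition gives
\begin{equation}\label{trace}
\pi^\#T(u,\tau\circ\pi)=T(\bar u,\tau),\qquad\bar u(x)=\int u\,d\mu_x .
\end{equation}

For an $N$-sheeted covering of a compact manifold we have $[\tilde M]=\mu_\#[M]$. So (\ref{flatpush}) and Theorem~\ref{extend} already yield the estimate
\begin{equation}\label{fill}
d_\F(\tilde M,\mathbf 0)\le NC_N^{m+1}\,d_\F(M,\mathbf 0).
\end{equation}

To treat infinite covers we truncate. Place $Y$ in the hyperplane $E_0\subset E$ where the first coordinate vanishes, with $|\tilde p|\le1$. Given $R>0$, let $o=(R,0,0,\dots)$. Let $\chi$ equal $1$ on $[0,R]$, equal $0$ on $[2R,\infty)$, and be linear in between. Put
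\[
\theta(y)=\chi(|y|)\,y+(1-\chi(|y|))\,o,\qquad y\in E_0 .
\]
This map is $3$-Lipschitz. It is the identity for $|y|\le R$, it equals $o$ for $|y|\ge2R$, and $|\theta(y)|\ge R/2$ for $|y|\ge R$.

Choose an integer $N\ge2n(4R+2)$. Define $F^R(x)\in\Q_N(E)$ by applying $\theta$ to the atoms of $\mu_x$ in $B(0,2R)$ and adding copies of $\pt o$. By (\ref{count}), a matching of two fibers has at most $N$ pairs which meet $B(0,2R)$, so $F^R$ is $3$-Lipschitz. The maps $\theta\circ s_l$ on $\{|s_l|<2R\}$, together with constant maps, are sheets of $F^R$. Therefore
\begin{equation}\label{truncate}
F^R_\#S=\pi^\#T\quad\text{on }B(0,R/2)
\end{equation}
whenever $S$ has finite mass and agrees with $T$ on $B(p,R+1)$.

\begin{lem}\label{lift}
The current $\pi^\#T$ is locally integral, $\partial\pi^\#T=\pi^\#\partial T$, and $\set\pi^\#T=\pi^{-1}(\set T)$.
\end{lem}

\begin{proof}
Take for $S$ an integral restriction of $T$ to a large ball, and apply (\ref{truncate}) to $S$ and to $\partial S$. Proposition~\ref{boundary} gives the first two statements. By (\ref{W1}), (\ref{count}) and (\ref{massformula}), for $x=\pi(y)$ and $r\le1$,
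\[
\|T\|(B(x,r))\le\|\pi^\#T\|(B(y,r))\le C_y\|T\|(B(x,r)).
\]
This gives the third.
\end{proof}

\section{Proof of Theorems~\ref{main}, \ref{structure} and \ref{compact}}

We work with arbitrary weighted covers $\pi_j:Y_j\to X_j$, since this takes no extra effort. We suppose that $(X_j,p_j,T_j)$ converges to $(X_\infty,p_\infty,T_\infty)$ inside $Z$. We write $\mu_{j,x}$ for the fibers and put $\tilde T_j=\pi_j^\#T_j$ and $n_j(R)=\mu_{j,p_j}(\bar B(\tilde p_j,R))$.

\subsection{The Condition is Necessary}

The main point is a partition of unity along the fibers whose Lipschitz constant does not depend on how fast $n(R)$ grows.

\begin{lem}\label{partition}
Given a pointed weighted cover and $R,\rho\ge0$, there is a $2$-Lipschitz function $\psi:Y\to[0,1]$ with $\int\psi\,d\mu_x=1$ for all $x$. On $\pi^{-1}(\bar B(p,\rho))$ it is at most $1/n(R)$ and it vanishes outside $B(\tilde p,R+\rho+1)$.
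\end{lem}

\begin{proof}
Let $\phi(y)=\max\{d(y,\tilde p),R+\rho\}$. For each $x$ there is a unique number $t(x)$ with
\[
\int(t(x)-\phi)_+\,d\mu_x=1 .
\]
By (\ref{W1}), $\int(t(x)+d(x,x')-\phi)_+\,d\mu_{x'}\ge1$, so $t$ is $1$-Lipschitz. Put $\psi=(t\circ\pi-\phi)_+$. If $d(x,p)\le\rho$, then (\ref{W1}) gives $\mu_x(\{\phi=R+\rho\})\ge n(R)$. Hence $t(x)\le R+\rho+1/n(R)$, and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof that (a) implies (b) in Theorem~\ref{main}]
Since $T_\infty\ne0$, there are $1$-Lipschitz functions $f,\tau_1,\dots,\tau_m$ on $Z$, with $|f|\le1$ and $\spt f$ bounded, such that $c=T_\infty(f,\tau)>0$. Choose $\rho$ with $\spt f\subset B(p_j,\rho)$ for all $j$.

Suppose that $n_j(R)\to\infty$ along a subsequence. Let $\psi_j$ be given by Lemma~\ref{partition}, and put $u_j=\psi_j\cdot(f\circ\pi_j)$. This function is $3$-Lipschitz, is bounded by $1/n_j(R)$, and vanishes outside $B(\tilde p_j,R+\rho+1)$. By (\ref{trace}),
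\begin{equation}\label{test}
\tilde T_j(u_j,\tau\circ\pi_j)=T_j(f,\tau)\to c .
\end{equation}

We claim that \emph{for $r\ge R+\rho+1$, no further subsequence of the balls $S_j=\tilde T_j\rstr\bar B(\tilde p_j,r)$ converges in the intrinsic flat sense.} Otherwise, by Theorem~\ref{embed}, $\F(S_j-S)\to0$ in some space $Z'$ for an integral current $S$. Extend $u_j$ and $\tau\circ\pi_j$ to $Z'$, keeping their Lipschitz constants and the bound on $|u_j|$. Then
\begin{equation}\label{testbound}
|T_j(f,\tau)|\le\int|u_j|\,d\|S\|+3\F(S_j-S).
\end{equation}
The right side is at most $\mass(S)/n_j(R)+3\F(S_j-S)\to0$, contradicting (\ref{test}). This proves the claim. By Lemma~\ref{balls}, (a) fails.
\end{proof}

\subsection{Construction of the Limit}

\begin{proof}[Proof of Theorem~\ref{structure}, and that (b) implies (a)]
We assume (b) and proceed through five claims, passing to subsequences freely.

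\medskip
First claim: \emph{The $Y_j$ embed isometrically in $E_0$ with $\tilde p_j\to0$, and there is a $1$-Lipschitz map $\mu:X_\infty\to\Q(E_0)$ such that $\mu_{j,x_j}\to\mu_x$ locally whenever $x_j\to x$.}

\smallskip
Choose a dense sequence $x^0=p_\infty,x^1,x^2,\dots$ in $X_\infty$, and points $x_j^k\in X_j$ with $x^k_j\to x^k$ and $x_j^0=p_j$. Enumerate $\mu_{j,p_j}=\sum_i\pt{y_j^{0,i}}$ in order of distance from $y_j^{0,1}=\tilde p_j$. By (\ref{W1}) we may enumerate
\[
\mu_{j,x_j^k}=\sum_i\pt{y_j^{k,i}}\qquad\text{with}\qquad d(y_j^{k,i},y_j^{0,i})\le d(x_j^k,p_j).
\]
We may assume that for each $i$ the distance $d(\tilde p_j,y_j^{0,i})$ converges in $[0,\infty]$, where a missing point has infinite distance. Let $I$ be the initial segment of indices for which the limit is finite. We may also assume that all the distances $d(y_j^{k,i},y_j^{k',i'})$ with $i,i'\in I$ converge. The limits form a pseudometric. Let $W$ be the associated complete metric space, and let $y^{k,i}\in W$ be the corresponding points.

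List the pairs $\alpha=(k,i)$, $i\in I$, in a sequence. Choose initial parts $J_j$ of this list which exhaust it, and $\epsilon_j\to0$, so that the distances between the $y_j^\alpha$, $\alpha\in J_j$, are within $\epsilon_j$ of their limits. Attach each $Y_j$ to $W$ by
\[
d(y,v)=\min_{\alpha\in J_j}\big(d(y,y_j^\alpha)+\epsilon_j+d(y^\alpha,v)\big),\qquad y\in Y_j,\ v\in W,
\]
and measure distances between different $Y_j$ through $W$. The result is a separable space which contains every $Y_j$ isometrically, and in which $y_j^\alpha\to y^\alpha$. Embed it in $E_0$ with $y^{0,1}=0$.

By (b), the indices of the points $y_j^{k,i}$ in a given bounded set are bounded independently of $j$, for fixed $k$. For large $j$ these indices lie in $I$. Hence $\mu_{x^k}=\sum_{i\in I}\pt{y^{k,i}}$ belongs to $\Q(E_0)$, and $\mu_{j,x_j^k}\to\mu_{x^k}$ locally. By Lemma~\ref{lsc}, $\mu$ is $1$-Lipschitz on the $x^k$ and extends to $X_\infty$.

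Finally, let $\phi$ be Lipschitz with bounded support. By (b), (\ref{W1}) and (\ref{count}), the functions $x\mapsto\int\phi\,d\mu_{j,x}$ are Lipschitz uniformly in $j$, and the same holds for $\mu$. So the convergence extends from the $x^k$ to every sequence $x_j\to x$.

\medskip
Second claim: \emph{The $\mu_x$ are the fibers of a weighted cover $\pi_\infty:Y_\infty\to X_\infty$, and $\pi_j\to\pi_\infty$.}

\smallskip
Let $Y_\infty=\bigcup_x\spt\mu_x$. Take $y\in\spt\mu_x$ and $y'\in\spt\mu_{x'}$, and choose $x_j\to x$ and $x'_j\to x'$. By the first claim there are $y_j\to y$ and $y_j'\to y'$ in the fibers over $x_j$ and $x'_j$. Since $\pi_j$ is $1$-Lipschitz, $d(x,x')\le|y-y'|$. So $\pi_\infty(y)=x$ defines a $1$-Lipschitz surjection. The set $Y_\infty$ is closed because $X_\infty$ is complete and $\mu$ is Lipschitz. We already have (\ref{W1}). Since $\mu_{j,x_j}-\pt{y_j}\to\mu_x-\pt y$ locally, and likewise for $y'$, Lemma~\ref{lsc} gives (\ref{W2}). If $z_j\in Y_j$ is any sequence converging to $y$, then $d(\pi_j(z_j),x_j)\le|z_j-y_j|\to0$. Thus $\pi_j\to\pi_\infty$.

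\medskip
Third claim: \emph{The $(Y_j,\tilde p_j,\tilde T_j)$ converge in the pointed intrinsic flat sense, with limit current $\tilde T_\infty=\pi_\infty^\#T_\infty$.}

\smallskip
Pass to the subsequence of Lemma~\ref{balls}, and fix $R$. For some $r>R+1$, the integral currents $S_j=T_j\rstr\bar B(p_j,r)$ converge to $S_\infty=T_\infty\rstr\bar B(p_\infty,r)$ in the flat norm. By (b), the truncations $F_j^R$, $j\le\infty$, can all be formed with $N=2\sup_jn_j(4R+3)$. The map $\theta$ is continuous and is constant outside a ball, so the first claim gives $F_j^R(x_j)\to F^R_\infty(x)$ whenever $x_j\to x$. By Proposition~\ref{continuity},
\[
F^R_{j\#}S_j-F^R_{\infty\#}S_\infty=U_j+\partial V_j,\qquad\mass(U_j)+\mass(V_j)\to0 .
\]
By (\ref{truncate}), $\tilde T_j-\tilde T_\infty-\partial V_j=U_j$ on $B(0,R/2)$. As $R$ is arbitrary, the claim follows. Together with Lemma~\ref{lift}, this proves (i) and completes the proof of Theorem~\ref{main}.

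\medskip
Fourth claim: \emph{If $\pi_j$ is regular with group $G_j$, then $\pi_\infty$ is regular with a group $G$, and each $g\in G$ acts as a limit of elements of $G_j$.}

\smallskip
List $G_j=\{g_j^1=e,g_j^2,\dots\}$ in order of the displacement $d(g\tilde p_j,\tilde p_j)$. In the first claim we may take $y_j^{k,i}=g_j^i\,y_j^{k,1}$, where $y_j^{k,1}$ is a point over $x_j^k$ nearest to $\tilde p_j$. For $a,b\in I$, the elements $g_j^ag_j^b$ and $(g_j^a)^{-1}$ have bounded displacement. By (b) they have bounded indices. Along a diagonal subsequence these indices are eventually constant, and they lie in $I$. This makes $I$ a group $G$.

The rule $a\cdot y^{k,i}=y^{k,ai}$ preserves distances, because the $g^a_j$ do. The $y^{k,i}$ are dense in $Y_\infty$, so we obtain an isometric action with $g_j^a\to a$. The identity $\mu_{\pi_\infty(y)}=\sum_{a\in G}\pt{ay}$ holds at the $y^{k,i}$. Both sides are $1$-Lipschitz in $y$, so it holds everywhere. This proves the claim.

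It follows that the action is proper, that the fibers are the orbits, and that the weights are the orders of the stabilizers. By (\ref{W1}), $X_\infty$ carries the quotient metric. Composing the sheets of $\mu$ with $a$ gives another family of sheets, so $a_\#\tilde T_\infty=\tilde T_\infty$. This proves (ii).

\medskip
Fifth claim: \emph{Statement (iii) holds.}

\smallskip
Inequality (\ref{displace}) passes to the limit. So $G$ acts freely, and distinct points of a fiber are at least $2\delta$ apart. By (\ref{W1}), $\pi_\infty^{-1}(B(x,\delta))$ is the disjoint union of the balls $B(y,\delta)$ with $\pi_\infty(y)=x$. Each of them maps onto $B(x,\delta)$, and injectively, since its points are less than $2\delta$ apart. The map $\pi_\infty$ is open by (\ref{W1}). Thus $B(x,\delta)$ is evenly covered, and the same is true after restricting to $M_\infty=\set T_\infty$.

Suppose that $M_\infty$ is connected. If it is locally connected, the components of a covering are coverings. If instead $|G|=N<\infty$, then a nonempty open and closed subset of $\tilde M_\infty$ meets the fibers in a locally constant, hence constant, positive number of points. So there are at most $N$ components, and each is open and is a covering. In both cases $G$ permutes the components transitively, so they are isometric. For finite $G$ there are $N_1$ components of order $N_2$, where $N_2$ is the order of the stabilizer of a component and $N_1N_2=N$.

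Every loop in a ball of radius $\delta$ lifts to closed loops. So when $M_\infty$ is locally path connected, the lifting criterion shows that $\tilde M_\infty^\delta$ covers each component.
\end{proof}

\subsection{Unpointed Convergence}

\begin{proof}[Proof of Theorem~\ref{compact}]
By Theorem~\ref{embed} we may assume that $\F(T_j-T_\infty)\to0$ in $Z$.

Suppose that the orders and the diameters of the fibers over $p_j$ are bounded. Along a subsequence the order is a constant $N$. Then (b) holds, and $I=\{1,\dots,N\}$ in the construction above. So $\mu_{j,x_j}\to\mu_x$ in $\Q_N(E)$ whenever $x_j\to x$. Proposition~\ref{continuity}, with $F_j=\mu_j$ and $S_j=T_j$, gives $\F(\tilde T_j-\tilde T_\infty)\to0$. In the regular case the whole multiplication table of $G_j$ is eventually constant, so $G\cong G_j$.

Conversely, suppose that $\F(\tilde T_j-S)\to0$ in some space $Z'$ along a subsequence. The orders $N_j$ are finite since the masses are. Take $f,\tau,c,\rho$ as in (\ref{test}). By (\ref{trace}),
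\[
N_jT_j(f,\tau)=\tilde T_j(f\circ\pi_j,\tau\circ\pi_j)\le\mass(S)+\F(\tilde T_j-S),
\]
so the $N_j$ are bounded. Next, choose any $z_j\in\pi_j^{-1}(p_j)$, and form $u_j$ with base point $z_j$ and $R=0$. We may extend $u_j$ to $Z'$ so that it vanishes outside $B(z_j,\rho+2)$, remains $3$-Lipschitz, and satisfies $|u_j|\le1$. As in (\ref{testbound}),
\[
\liminf_j\|S\|(B(z_j,\rho+2))\ge c .
\]
Since $\|S\|$ is finite, the $z_j$ stay in a bounded subset of $Z'$. The choice of $z_j$ was arbitrary, so the fibers have bounded diameter along the subsequence. Hence both quantities are bounded if every subsequence has a converging subsequence.

Finally, if $\diam(M_j)\le D_0$, then the closed balls of radius $D_0$ about the points of $\pi_j^{-1}(p_j)$ cover the connected space $\tilde M_j$. So this fiber has diameter at most $2(N_j-1)D_0$.
\end{proof}

\section{Examples}

\subsection{Infinite Covers}

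\begin{example}
The flat tori $\mathbb S^1_{1/j}\times\mathbb S^1$ converge to $\mathbf 0$. Their universal covers are all the Euclidean plane, while $n_j(1)\to\infty$. So (a) does not imply (b) when $M_\infty=\mathbf 0$.
\end{example}

\begin{example}
Let $M_j$ be the unit sphere $\mathbb S^2$ with $k_j\ge1$ handles of length $\pi$, so thin that $M_j\Fto\mathbb S^2$, as in the last example of \cite{SS}. Let $\delta=1$. The covers $\tilde M_j^\delta$ have infinite order. They are precompact if and only if the $k_j$ are bounded, and each limit then consists of infinitely many spheres.
\end{example}

\begin{proof}
The meridians of the handles are short, and no ball of radius $1$ contains a whole handle. So the deck group is free of rank $k_j$, and it records the passages of a loop through the handles. Take $p_j$ on the sphere. An element of word length $l$ moves $\tilde p_j$ by at least $\pi l$ and at most $4\pi l$. Thus (b) holds exactly when the $k_j$ are bounded, and the limit group is then infinite. Now apply Theorems~\ref{main} and~\ref{structure}.
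\end{proof}

\subsection{Every Finite Weighted Cover is a Limit}

Theorem~\ref{realize} applies, for instance, to the quotient of $\mathbb S^2$ by a finite group of rotations, and to the identity map of $\mathbb S^2$ with constant weight $N$. So both branching and multiplicity occur in limits of coverings. It also gives sequences to which Theorem~\ref{compact} applies although the volume bound in (\ref{bounds}) fails.

\begin{proof}[Proof of Theorem~\ref{realize}]
Embed $Y$ in $E$. Let $\mathcal X=\Q_N(E)$, and give $\mathcal Y=E\times\Q_{N-1}(E)$ and $E^N$ the maximum metrics. Define $1$-Lipschitz maps $q:E^N\to\mathcal X$, $q_i:E^N\to\mathcal Y$ and $\Pi:\mathcal Y\to\mathcal X$ by
\[
q(v)=\sum_l\pt{v^l},\qquad q_i(v)=\Big(v^i,\sum_{l\ne i}\pt{v^l}\Big),\qquad\Pi(y,\nu)=\pt y+\nu .
\]
By (\ref{W1}) and (\ref{W2}), the maps $x\mapsto\mu_x$ and $y\mapsto(y,\mu_{\pi(y)}-\pt y)$ embed $X$ and $Y$ isometrically in $\mathcal X$ and $\mathcal Y$. They identify $\pi$ with a restriction of $\Pi$. The map $\Phi:\mathcal X\to\Q_N(\mathcal Y)$ given by $\Phi(q(v))=\sum_i\pt{q_i(v)}$ is $1$-Lipschitz and extends $\mu$.

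\medskip
First claim: \emph{For each $j$ there are a finite disjoint union $P$ of oriented $m$-spheres and a Lipschitz map $h:P\to E^N$, with image in a ball independent of $j$, such that}
\begin{equation}\label{approx}
\F\big(T-(qh)_\#[P]\big)+\F\Big(\pi^\#T-\sum_i(q_ih)_\#[P]\Big)<1/j .
\end{equation}

\smallskip
The scaling $(t,q(v))\mapsto q(tv)$ is Lipschitz on $[0,1]\times X$. It pushes $[0,1]\times T$ to a current $V\in\I_{m+1}(\mathcal X)$ with bounded support and $\partial V=T$. By Proposition~\ref{boundary}, $\partial\Phi_\#V=\pi^\#T$.

Apply Lemma~\ref{sheets} to the inclusion $\spt V\to\Q_N(E)$, and group points according to which sheets lie over them. We obtain a countable Borel partition $\{B_l\}$ of $\spt V$ and $1$-Lipschitz sections $\xi_l:B_l\to E^N$ of $q$. The integer rectifiable current $W=\sum_l\xi_{l\#}(V\rstr B_l)$ has finite mass and bounded support, and
\[
q_\#W=V,\qquad\sum_iq_{i\#}W=\Phi_\#V .
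\]

By \cite[Theorem 4.5]{AK}, $W$ is a sum, convergent in mass, of Lipschitz images of integer valued $L^1$ functions on compact subsets of $\mathbb R^{m+1}$. Keep finitely many terms, extend their maps to $\mathbb R^{m+1}$ with values in a fixed ball of $E^N$, and approximate the functions by integer step functions. This gives a finite sum $W'$ of Lipschitz images of oriented cubes with $(N+1)\mass(W-W')<1/j$. The boundaries of these cubes provide $P$ and $h$, with $h_\#[P]=\partial W'$, and (\ref{approx}) follows.

\medskip
Give $P$ a Riemannian metric so large that $h$ is $1$-Lipschitz on each component and $\vol(P)\ge j$. Fix $0<\epsilon<1/j$.

\medskip
Second claim: \emph{By attaching segments to $P$ one obtains a length space $K$, with a connected $N$-sheeted cover $\tilde K\supset P\times\{1,\dots,N\}$, such that for all $a,b\in P$ and all $i,k$,}
\begin{equation}\label{distort}
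\begin{gathered}
0\le d_K(a,b)-\G(qh(a),qh(b))\le5\epsilon,\\
0\le d_{\tilde K}((a,i),(b,k))-d_{\mathcal Y}(q_ih(a),q_kh(b))\le5\epsilon .
\end{gathered}
\end{equation}

\smallskip
Choose finitely many triples $(a',b',\sigma)$, with $a',b'\in P$ and $\sigma$ a permutation of $\{1,\dots,N\}$. We require that all the points be distinct, and that for every $(a,b,\sigma)$ there be a chosen triple $(a',b',\sigma)$ with $d(a,a')\le\epsilon$ and $d(b,b')\le\epsilon$. For each chosen triple, join $a'$ to $b'$ by a segment of length
\[
\epsilon+\max_l|h^l(a')-h^{\sigma(l)}(b')| ,
\]
and let its lifts join $(a',l)$ to $(b',\sigma(l))$.

The maps $qh$ and $q_ih$ are $1$-Lipschitz on the spheres, and every segment is at least as long as the distance between the images of its ends. This gives the lower bounds. The two distances subtracted in (\ref{distort}) are the minima of $\max_l|h^l(a)-h^{\sigma(l)}(b)|$, over all $\sigma$ and over those with $\sigma(i)=k$ respectively. A path through a single segment labelled by a minimizing $\sigma$ gives the upper bounds.

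\medskip
Third claim: \emph{Thickening the segments gives the required coverings.}

\smallskip
Remove from $P$ the balls of radius $\eta$ about the ends of the segments, leaving $P_\eta$. Replace each segment by a thin tube $\mathbb S^{m-1}\times[0,1]$ of nearly the same length, attached smoothly and compatibly with the orientations. We obtain a closed connected oriented manifold $M_j$, and the same permutations define a connected covering $\tilde M_j$. The diameters are bounded independently of $j$, because $h$ has image in a fixed ball.

As $\eta\to0$, the volumes of the tubes and of $\partial P_\eta$ tend to $0$. The distances between points of $P_\eta$, and between their lifts, converge uniformly to those in $K$ and $\tilde K$. Here we use $m\ge2$. So for small $\eta$, the maps $qh$ and $(a,i)\mapsto q_ih(a)$ change these distances by at most $6\epsilon$. We may therefore attach $M_j$ to $\mathcal X$ by
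\[
d(z,\nu)=\inf_{a\in P_\eta}\big(d_{M_j}(z,a)+3\epsilon+\G(qh(a),\nu)\big),
\]
and attach $\tilde M_j$ to $\mathcal Y$ in the same way. Embed the resulting spaces in Banach spaces.

The inclusion $P_\eta\to M_j$ and the map $qh$ are $3\epsilon$ apart. Both are $1$-Lipschitz for the length metric of each component of $P_\eta$. By (\ref{homotopy}),
\[
\F\big([M_j]-(qh)_\#[P]\big)\le3C_m\epsilon\,\nmass([P_\eta])+\vol(M_j\setminus P_\eta)+\vol(P\setminus P_\eta).
\]
The corresponding bound for $\tilde M_j$ is $N$ times as large. Choose first $\epsilon$ and then $\eta$ so that both are less than $1/j$. With (\ref{approx}), this gives the convergence of $M_j$ and $\tilde M_j$. Also $\vol(M_j)\to\infty$.

Finally, if $y_j\in\tilde M_j$ converges to $y\in Y$, there are points $(a_j,i_j)$ with $d(y_j,(a_j,i_j))\to0$ and $q_{i_j}h(a_j)\to y$. Then $d(\pi_j(y_j),a_j)\to0$ and $qh(a_j)\to\Pi(y)$. Hence $\pi_j(y_j)\to\pi(y)$.
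\end{proof}

\section{Open Questions}

\begin{quest}
Theorem~\ref{realize} treats covers of finite order, and its construction gives no upper bound on volume. Is every weighted cover of infinite order a pointed limit of Riemannian coverings? Which weighted covers are limits of sequences satisfying (\ref{bounds})?
\end{quest}

\begin{quest}
Which regular coverings satisfying (\ref{displace}) are limits of $\delta$-covers of manifolds?
\end{quest}

\begin{quest}
What is the optimal dependence on $N$ in (\ref{fill})?
\end{quest}

\begin{thebibliography}{SWei2}

\bibitem[Al]{Al} F. J. Almgren, Jr., \emph{Almgren's Big Regularity Paper}, World Scientific, 2000.

\bibitem[AK]{AK} L. Ambrosio and B. Kirchheim, \emph{Currents in metric spaces}, Acta Math. 185 (2000), 1--80.

\bibitem[BKS]{BKS} J. Basilio, D. Kazaras and C. Sormani, \emph{An intrinsic flat limit of Riemannian manifolds with no geodesics}, arXiv:1810.12378.

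\bibitem[DS]{DS} C. De Lellis and E. Spadaro, \emph{Multiple valued functions and integral currents}, arXiv:1306.1188.

\bibitem[FY]{FY} K. Fukaya and T. Yamaguchi, \emph{The fundamental groups of almost nonnegatively curved manifolds}, Ann. of Math. 136 (1992), 253--333.

\bibitem[Ko]{Ko} L. V. Kovalev, \emph{Symmetric products and finite subset spaces of absolute Lipschitz retracts}, arXiv:2610.10976.

\bibitem[LW]{LW} U. Lang and S. Wenger, \emph{The pointed flat compactness theorem for locally integral currents}, Comm. Anal. Geom. 19 (2011), 159--189.

\bibitem[PS]{PS} P. Pankka and E. Soultanis, \emph{Pull-back of metric currents and homological boundedness of BLD-elliptic spaces}, arXiv:1809.03009.

\bibitem[SS]{SS} Z. Sinaei and C. Sormani, \emph{Intrinsic flat convergence of covering spaces}, Geom. Dedicata 184 (2016); arXiv:1409.7118.

\bibitem[So]{So} C. Sormani, \emph{Intrinsic flat Arzela-Ascoli theorems}, arXiv:1402.6066.

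\bibitem[SWei1]{SWei1} C. Sormani and G. Wei, \emph{Hausdorff convergence and universal covers}, Trans. Amer. Math. Soc. 353 (2001), 3585--3602.

\bibitem[SWei2]{SWei2} C. Sormani and G. Wei, \emph{The covering spectrum of a compact length space}, J. Differential Geom. 67 (2004), 35--77.

\bibitem[SW]{SW} C. Sormani and S. Wenger, \emph{The intrinsic flat distance between Riemannian manifolds and other integral current spaces}, J. Differential Geom. 87 (2011), 117--199.

\bibitem[St]{St} S. Stuvard, \emph{Multiple valued sections of vector bundles: the reparametrization theorem for $Q$-valued functions revisited}, arXiv:1705.00054.

\bibitem[Ta]{Ta} S. Takeuchi, \emph{The pointed intrinsic flat distance between locally integral current spaces}, arXiv:1809.07641.

\bibitem[We1]{We1} S. Wenger, \emph{Isoperimetric inequalities of Euclidean type in metric spaces}, Geom. Funct. Anal. 15 (2005), 534--554.

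\bibitem[We2]{We2} S. Wenger, \emph{Flat convergence for integral currents in metric spaces}, Calc. Var. Partial Differential Equations 28 (2007), 139--160.

\bibitem[We3]{We3} S. Wenger, \emph{Compactness for manifolds and integral currents with bounded diameter and volume}, Calc. Var. Partial Differential Equations 40 (2011), 423--448.

\end{thebibliography}

\end{document}
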